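\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ce{{\cal E}}
\def\ct{{\cal T}}
\def\ca{{\cal A}}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\centerline{\large\bf WIGGLY STRINGS IN FULL BRANS-DICKE GRAVITY}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT

\bigskip

\noindent The field of a wiggly cosmic string is obtained in Brans-Dicke theory ($\omega>-3/2$), and in general relativity, with no weak field approximation. The source is the averaged energy-momentum tensor of Nambu-Goto strings moving in the metric which they generate. Smooth, geodesically complete static solutions with a finite core are constructed for distributions of helical wiggles of any strength, and another family is given in closed form. The open vacuum geometries which can surround wiggles of arbitrary shape are completely determined. In all of them massive particles and photons with momentum along the string are bound, and the electromagnetic spectrum is discrete for each nonzero axial wave number.

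\newpage

\noindent{\bf 1. Introduction}

\medskip

\noindent Cosmic strings may have formed at an epoch when a scalar partner of the metric, such as the Brans-Dicke field, was dynamically important. A long string carries wiggles [1], which on average raise its energy per unit length $\ce$ above its tension $\ct$ [2]. The linearized field of this source was found by Vachaspati and Vilenkin in general relativity [3] and by Arazi and Simeone in Brans-Dicke theory [4]. The latter authors noticed that it confines massive particles and photons moving obliquely to the string. The calculation has since been extended to Horndeski theory [5], and guided waves have been studied numerically [6]. All these results are of first order in $G$, and the perturbation grows logarithmically with the distance.

Exact solutions are known for a straight string [7] and for waves travelling along it in a single direction [8], but the averaged wiggly string meets an obstruction. A cylinder with $T_\mu^{\ \nu}={\rm diag}(\ce,0,0,\ct)F(r)$ and $\ce\neq\ct$ has no static interior in either theory [9]. It was left open there whether the source must be improved or staticity abandoned. An exact metric has been obtained by adding an electric current [10]. Trajectories in the exact Brans-Dicke vacuum were examined in [11], where an attractive field was found to trap photons or not according to the values of integration constants which had not been related to a source.

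Here we take as source the average over strings obeying the Nambu-Goto equations in their own mean field. We first derive inequalities which the exterior metric must satisfy, whatever the shape of the wiggles. We then construct exact static interiors, with no smallness assumption, and prove that every exterior allowed by the inequalities is realized. The metric of [4] is recovered at first order, and the confinement of particles and light is established at all distances.

Several of our tools are borrowed. Continuous string matter was introduced by Letelier [12]; cylinders of radial, azimuthal or longitudinal strings are treated in [13]. The reduction of a symmetric string to a particle comes from [14]. Integral formulas for the exterior exponents in general relativity appear in [15]. Our three constructions have counterparts for ordinary matter: the global cylinders of [16], the thin kinetic shells of [17] and the counter-rotating clusters of [18].

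\bigskip

\noindent{\bf 2. The metric}

\medskip

\noindent We use the signature $(+,-,-,-)$ and set
$$a={1\over 2\omega+3},\qquad \phi=G^{-1}e^{-2a\psi},\qquad g_{\mu\nu}=e^{2a\psi}\hat g_{\mu\nu},\qquad \hat T_\mu^{\ \nu}=e^{4a\psi}T_\mu^{\ \nu}.$$
The Brans-Dicke equations then take their Einstein frame form [19],
\begin{equation}
\hat R_{\mu\nu}=8\pi G\left(\hat T_{\mu\nu}-\tfrac12\hat g_{\mu\nu}\hat T\right)+2a\,\psi_{,\mu}\psi_{,\nu},\qquad \hat\Box\psi=-4\pi G\,\hat T. \tag{1}
\end{equation}
General relativity is the case $a=0$, in which $\psi$ is only an auxiliary function. Everything below holds for all $a\geq0$.

We write the static cylindrical metric with a harmonic radial coordinate $u$ (see [20]):
\begin{equation}
ds^2=e^{2a\psi}\left[N^2dt^2-(NRZ)^2du^2-R^2d\theta^2-Z^2dz^2\right]. \tag{2}
\end{equation}
With a prime for $d/du$, define
$$n=N'/N,\qquad b=Z'/Z,\qquad c=R'/R,\qquad q=\psi',$$
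\begin{equation}
8\pi G\sqrt{-g}\;T_\mu^{\ \nu}={\rm diag}(\ve,-p_u,-p_\theta,-p_z),\qquad 2m=\ve-p_u-p_\theta-p_z. \tag{3}
\end{equation}
The axis, at $u\to-\infty$, is assumed regular. There we normalize $N=Z=1$ and $\psi=0$, and regularity gives $n=b=q=0$, $c=1$.

The quantities $\hat R_t^{\ t}$, $\hat R_z^{\ z}$, $\hat R_\theta^{\ \theta}$ and $-\hat\Box\psi$ equal $n'$, $b'$, $c'$ and $q'$ divided by $(NRZ)^2$. Hence (1) is equivalent to
\begin{equation}
n'=\ve-m,\qquad b'=-(m+p_z),\qquad c'=-(m+p_\theta),\qquad q'=m, \tag{4}
\end{equation}
together with the radial constraint
\begin{equation}
Q\equiv(n+b)(b+c)-b^2-aq^2=p_u. \tag{5}
\end{equation}
For later use we note that (4) alone implies
\begin{equation}
Q'=-(\ve-p_u)\,n+(p_u+p_z)\,b+(p_u+p_\theta)\,c-2amq. \tag{6}
\end{equation}

Consider now wiggles of any shape. An element of a Nambu-Goto worldsheet contributes to $T^{\mu\nu}$ a positive multiple of $V^\mu V^\nu-e^\mu e^\nu$, where $V$ and $e$ are orthonormal tangent vectors. We can take the spacelike vector $e$ orthogonal to $\partial_t$. In the static orthonormal frame the contributions to $\ve$, $p_i$ and $m$ are then proportional to $V_0^2$, $V_i^2-e_i^2$ and $1$. Any average of such terms satisfies
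\begin{equation}
m\geq0,\qquad \ve-m\geq0,\qquad m+p_\theta\geq0,\qquad m+p_z\geq0. \tag{7}
\end{equation}
The contribution to $m+p_z$ vanishes only if $e$ points along $z$. We therefore call the source {\em wiggly} if $m+p_z$ is not identically zero.

By (4) and (7), $n$ and $q$ never decrease, and $b$ and $c$ never increase. If the source is confined to a core $u\leq u_1$, all four are constant outside it, with $q>0$ and $b<0$. The energy per unit length and the tension are
$$\ce=\int\sqrt{-g}\,T_t^{\ t}\,du\,d\theta,\qquad \ct=\int\sqrt{-g}\,T_z^{\ z}\,du\,d\theta,$$
and integration of (4) relates them exactly to the exterior constants:
\begin{equation}
4G\ce=q+n,\qquad 4G\ct=q+b. \tag{8}
\end{equation}

We say that the exterior is {\em open} if a radial light ray needs an infinite time $t=\int RZ\,du$ to reach $u=\infty$, that is, if $b+c\geq0$. This excludes geometries which end on a naked boundary, like those of supermassive strings. Outside the core (5) gives $(n+b)(b+c)=b^2+aq^2>0$. In an open exterior both factors are therefore positive, and
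\begin{equation}
0<-b<n,\qquad b+c>0,\qquad q>0. \tag{9}
\end{equation}
Put $X=n/q$ and $Y=-b/q$, and define a radial coordinate $x\propto e^{qu}$ by $NZ=q\,x^{X-Y}$. After constant rescalings of $t$ and $z$ we conclude that {\em every open exterior of a wiggly string has the form}
\begin{equation}
ds^2=\ell^2x^{2a}\left[x^{2X}dt^2-x^{2S}\left(x^{2(X-Y-1)}dx^2+d\theta^2\right)-x^{-2Y}dz^2\right], \tag{10}
\end{equation}
{\em with}
\begin{equation}
\phi=\phi_0\,x^{-2a},\qquad S={a+XY\over X-Y},\qquad 0<Y<X. \tag{11}
\end{equation}
Here $\ell$ and $\phi_0$ are positive constants and $S=c/q$. The power law form of the vacuum solution is well known [9,11]; the source enters through the inequalities in (11). In Section 3 we shall show that there are no further restrictions.

These spacetimes are geodesically complete. Their spatial sections are complete because $n+b+c+aq>0$ outside the core. Moreover $g_{00}\geq1$ everywhere, so conservation of energy bounds both the rate of change of $t$ and the spatial speed along any affinely parametrized geodesic.

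We can also see the origin of the obstruction found in [9]. From (3) and (4) we have $(n+b)'=p_u+p_\theta$, so that
\begin{equation}
\int(p_u+p_\theta)\,du=n+b={b^2+aq^2\over b+c}>0, \tag{12}
\end{equation}
with exterior values on the right. Thus a net transverse pressure is necessary. It is of order $G^2$, and the linear theory does not detect it.

To compare with [4], let $K$ and $\rho_0$ be the values of $NZ$ and $e^{a\psi}R$ at $u_1$, and put $\bar\rho=\rho/\rho_0=e^{K(u-u_1)}$. The exterior metric becomes
\begin{equation}
ds^2=\bar\rho^{\,2(n+aq)/K}dt^2-\bar\rho^{\,2(c+aq)/K-2}\left(\bar\rho^{\,2(n+b)/K}d\rho^2+\rho^2d\theta^2\right)-\bar\rho^{\,2(b+aq)/K}dz^2. \tag{13}
\end{equation}
Let $G\to0$ with a fixed core profile, so that $K=1+O(G)$. Equations (4) and (5) give
$$\left({n+b+c\over NZ}\right)'=-{m+n^2+nb+b^2+aq^2\over NZ}.$$
Integrating this across the core and using (8) and (12) we find, up to terms of order $G^2$,
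$$n=-b=2G(\ce-\ct),\qquad q=2G(\ce+\ct),\qquad c/K=1-q.$$
With these values the first order expansion of (13) is the metric (9) of [4], where $p=-\ct$. The scalar field varies as $-4(\ce+\ct)(2\omega+3)^{-1}\ln\bar\rho$. This sign agrees with equation (28) of [9] and corrects the one printed in equation (10) of [4].

\bigskip

\noindent{\bf 3. The interior of the string}

\medskip

\noindent{\it Helical wiggles.} Write $A=g_{00}$, $B=-g_{zz}$ and $C=-g_{\theta\theta}$. A helical string is obtained by dragging a curve $x^\mu(\lambda)$ along the Killing vector $\xi=\partial_z+\kappa\,\partial_\theta$. In the conformal gauge the Nambu-Goto equations are
$$\nabla_{\dot x}\dot x=\nabla_\xi\xi,\qquad \dot x\cdot\xi=0,\qquad \dot x^2+\xi^2=0.$$
Since $\xi$ is a Killing vector, the first of them describes a particle in the potential $(B+\kappa^2C)/2$ [14]. Its momenta along $t$, $\theta$ and $z$ are conserved, and the two constraints give
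\begin{equation}
A\dot t=E,\qquad C\dot\theta=L,\qquad B\dot z=-\kappa L,\qquad (ARZ\,\dot u)^2=E^2-U^2\equiv v^2, \tag{14}
\end{equation}
where
\begin{equation}
U^2=A\left(B+\kappa^2C+{L^2\over C}+{\kappa^2L^2\over B}\right). \tag{15}
\end{equation}
The helix rotates, and its radius oscillates in the region $U\leq E$. At fixed $\kappa$ and $L$,
\begin{equation}
-\tfrac12(U^2)'=-U^2n+A\left({\kappa^2L^2\over B}-B\right)b+A\left({L^2\over C}-\kappa^2C\right)c-2aA(B+\kappa^2C)\,q. \tag{16}
\end{equation}

A string of tension $\mu$ has
$$\sqrt{-g}\,T^{\mu\nu}=\mu\int(\dot x^\mu\dot x^\nu-\xi^\mu\xi^\nu)\,\delta^4\big(x-x(\lambda,\sigma)\big)\,d\lambda\,d\sigma,$$
with $\sigma$ the parameter along $\xi$. Its average over $t$, $\theta$ and $z$ is a constant times $(\dot x^\mu\dot x^\nu-\xi^\mu\xi^\nu)/|\dot u|$, summed over both signs of $\dot u$. In flat space this yields $\ce=\mu E$ and $\ct=\mu(1-\kappa^2L^2)/E$. For $L\to0$, when the waves moving up and down the string have equal amplitudes, we recover the usual relation $\ce\ct=\mu^2$ [2].

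We superpose helices with a weight $f(\kappa,L,E^2)\,d\nu(\kappa,L)\,d(E^2)$. Here $\nu$ is a finite positive measure with compact support in $\kappa L\neq0$, and $f\geq0$ is smooth and vanishes for large $E^2$. Both are even in $\kappa$ and in $L$, so the off-diagonal stresses cancel. Since $1/|\dot u|=ARZ/v$ and $d(E^2)=2v\,dv$, it is convenient to define
$$\la\,\cdots\ra=RZ\int d\nu\int_0^\infty dv\;f(\kappa,L,U^2+v^2)\,(\cdots),$$
with all constant factors, including $G\mu$, absorbed in $f$. The source is then
\begin{equation}
\begin{gathered}
\ve=\la U^2+v^2\ra,\qquad p_u=\la v^2\ra,\qquad m=\la A(B+\kappa^2C)\ra,\\
p_\theta=\la A(L^2/C-\kappa^2C)\ra,\qquad p_z=\la A(\kappa^2L^2/B-B)\ra.
\end{gathered}\tag{17}
\end{equation}
In flat space the minimum of $U$ is $1+|\kappa L|$. To exclude the empty solution we assume that $f>0$ for some $(\kappa,L)$ in the support of $\nu$ and some $E>1+|\kappa L|$.

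\medskip

\noindent{\it Solutions of any strength.} The quantities (17) are smooth functions of $\ln N$, $\ln R$, $\ln Z$ and $\psi$, so (4) is a closed system of ordinary differential equations. Because $U^2\geq L^2N^2/R^2$, no helix enters a neighbourhood of a regular axis. There the solution must be flat: $N=Z=1$, $\psi=0$ and, after a shift of $u$, $R=e^u$. These data have a unique maximal continuation.

The constraint holds along this continuation. Indeed, an integration by parts shows that
$${\partial\over\partial(U^2)}\int_0^\infty v^2f\,dv=-{1\over2}\int_0^\infty f\,dv,$$
whence $p_u'=(b+c)p_u-\frac12\la(U^2)'\ra$. By (16) and (17) this equals the right-hand side of (6). Thus $Q-p_u$ is constant, and it vanishes near the axis.

The solution exists for all $u$. By (7) we have $b+c\leq1$, so $RZ\leq e^u$. Each quantity averaged in (17) is at most $U^2+v^2=E^2$ in absolute value, and $E$ is bounded on the support of $f$. The right-hand sides of (4) are therefore bounded by a constant times $e^u$, and no blow-up can occur at finite $u$.

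Matter must appear somewhere, since otherwise the metric would be flat everywhere and (17) would be nonzero by our assumption on $f$. Let $u_0$ be its inner edge. As $m+p_z=\la\kappa^2A(C+L^2/B)\ra$ is positive wherever there is matter, $b<0$ for all $u>u_0$. Then (5) and $p_u\geq0$ give
\begin{equation}
(n+b)(b+c)\geq b^2>0\qquad(u>u_0). \tag{18}
\end{equation}
Neither factor can vanish, and $b+c=1$ at $u_0$, so both stay positive. Using $b+c\leq1$ again, we obtain $(\ln NZ)'=n+b\geq b^2$. Since $b^2$ is nondecreasing, $NZ\to\infty$. But $U^2\geq AB\geq N^2Z^2$ for all $\kappa$ and $L$, so the source vanishes beyond a finite $u_1$. The exterior is open because $b+c>0$.

We have proved that {\em every such distribution of helices, however large its amplitude, determines a unique smooth static solution with a regular axis. Its core is finite, its exterior is of the form (10), (11), and it is geodesically complete.} The solution depends smoothly on the amplitude of $f$, which justifies for these sources the expansion made at the end of Section 2.

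\medskip

\noindent{\it Realization of all the exteriors.} Given $0<Y<X$, put $d=X-Y$ and let $\nu$ have total mass one, shared by the four points
$$L^2=X,\qquad \kappa^2={Y\over1+d}.$$
Let $E_0^2=(1+\kappa^2)(1+L^2)$, the flat space value of $U^2$ at $R=1$. Choose a smooth function $F$ which is positive for positive argument and zero otherwise, and take
$$f=\eta^{-3}F\big((E_0^2-E^2)/\eta^2\big)$$
with $\eta>0$ small. Since $\kappa^2<L^2$, the flat potential decreases on $R\leq1$, and the matter begins at $u=0$. Introduce
$$\tau={u\over\eta^2},\qquad J={E_0^2-U^2\over\eta^2},\qquad \Phi_j(J)=\int_0^\infty s^jF(J-s^2)\,ds,$$
so that $\la1\ra=\eta^{-2}RZ\,\Phi_0(J)$ and $\la v^2\ra=RZ\,\Phi_2(J)$.

We treat $J$ as a further unknown, with $J(0)=0$ and $dJ/d\tau=-(U^2)'$ given by (16). The $\tau$ derivatives of $\ln N$, $\ln Z$, $\ln R$, $\psi$ are $\eta^2$ times $n$, $b$, $c$, $q$, and those of $n$, $b$, $c$, $q$ are $\eta^2$ times the right-hand sides of (4). All negative powers of $\eta$ cancel, so the system is smooth in $(\eta,X,Y)$ up to and including $\eta=0$.

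At $\eta=0$ we have $A=B=C=RZ=1$, and the equations reduce to
\begin{equation}
\begin{gathered}
n=Xq,\qquad b=-Yq,\qquad c=1-(1+d)q,\\
{dq\over d\tau}=(1+\kappa^2)\Phi_0(J),\qquad {dJ\over d\tau}=2(1+\kappa^2)(d-2Dq),
\end{gathered}\tag{19}
\end{equation}
where $D=a+XY+d+d^2>0$. Since $d\Phi_2/dJ=\Phi_0/2$,
$${d^2J\over d\tau^2}=-8D(1+\kappa^2)^2\,{d\Phi_2\over dJ}.$$
This is motion in a potential proportional to $\Phi_2=\frac12\int_0^JF(s)\sqrt{J-s}\,ds$, which has positive slope for $J>0$ and is unbounded. Hence $J$ leaves zero with positive velocity and returns at a finite $\tau$ with the opposite velocity. At that moment $q=d/D>0$.

The return is transversal. It therefore persists for small $\eta$, and its position depends continuously on $(\eta,X,Y)$, uniformly for $(X,Y)$ in a compact set. Between $u=0$ and the return point lies a potential well from which no helix with $E<E_0$ can escape. We keep only the helices in this well and continue the solution as a vacuum. The result is smooth, because $J<0$ just beyond the return point and the source already vanishes there.

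The exterior ratios define a continuous map $\Psi_\eta(X,Y)=(n/q,-b/q)$. By (19) it tends to the identity as $\eta\to0$, uniformly on compact sets. Take any point $P_*$ of the region $0<Y<X$ and a closed disc in this region centred at $P_*$. For small $\eta>0$ the map $P\mapsto P_*+P-\Psi_\eta(P)$ sends the disc into itself. By Brouwer's theorem it has a fixed point, at which $\Psi_\eta(P)=P_*$. The corresponding exterior has $n+b>0$, so it is open by (5).

Finally, $\ell$ and $\phi_0$ can be given any positive values by the two scalings which preserve the field and string equations: $g_{\mu\nu}\to{\rm const}\cdot g_{\mu\nu}$, and $(\phi,\mu)\to{\rm const}\cdot(\phi,\mu)$. Together with Section 2, this shows that {\em a vacuum solution is the open exterior of a smooth wiggly string if and only if it belongs to the family (10), (11).} In general relativity the family consists of the Levi-Civita metrics whose usual mass parameter, $(1-Y/X)/2$, lies strictly between $0$ and $1/2$.

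\medskip

\noindent{\it A solution in closed form.} If the helices rotate at constant radius the interior can be written in elementary functions. Choose $Y>0$ and a length $r_0$, and put
$$w=r^2/r_0^2,\qquad H=a+Y^2,\qquad \Delta=1+2(1+Y)w+4Hw^2.$$
For $0\leq w\leq w_1$, with $4Hw_1^2<1$, consider
\begin{equation}
\begin{gathered}
ds^2=e^{2aw}\left[e^{2Yw+2Hw^2}\left(dt^2-\Delta^2dr^2\right)-e^{2Yw}r^2d\theta^2-e^{-2Yw}dz^2\right],\\
\phi=G^{-1}e^{-2aw}.
\end{gathered}\tag{20}
\end{equation}
This is smooth on the axis. It has the form (2) with $\psi=w$ and $du=\Delta\,dr/r$, so that
$$q={2w\over\Delta},\qquad b=-Yq,\qquad n=(Y+2Hw)\,q,\qquad c={1+2Yw\over\Delta}.$$
Substitution gives $Q=0$ and $n+b+c+q=1$. Equations (4) and (5) then require the source
\begin{equation}
p_u=0,\qquad \ve=(1+\chi)m,\qquad p_\theta=(\chi-Y)m,\qquad p_z=(Y-1)m, \tag{21}
\end{equation}
where, for $0<w\leq w_1$,
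$$m={4w(1-4Hw^2)\over\Delta^3}>0,\qquad \chi={n'\over m}=Y+2Hw+{2Hq^2\over m}>Y.$$

At each radius place helices with $v=0$ and
$$L^2=BC\chi,\qquad \kappa^2={B\over C}\,{Y\over1+\chi-Y},$$
the four choices of signs being equally populated. By (17) their stresses are in the ratios (21), and their density can be chosen to give $m$. It remains to check that they stay at constant radius, which requires $(U^2)'=0$ at fixed $\kappa$ and $L$. Since $Q=p_u=0$, equation (6) reads $-\ve n+p_zb+p_\theta c-2amq=0$, and by (16) this is precisely the required condition.

As $p_u=0$, we can continue $n$, $b$, $c$, $q$ as constants beyond $w_1$, and no surface layer appears. The exterior is (10) with $X=Y+2Hw_1$, and (8) gives
\begin{equation}
G\ce={w_1(1+Y+2Hw_1)\over2\Delta(w_1)},\qquad G\ct={w_1(1-Y)\over2\Delta(w_1)}. \tag{22}
\end{equation}
For a light string $\ct/\ce\approx(1-Y)/(1+Y)$. The estimates $\ce\approx1.4\mu$, $\ct\approx0.7\mu$ of [3] correspond to $Y\approx1/3$.

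\bigskip

\noindent{\bf 4. Trajectories of particles and light}

\medskip

\noindent Let us take any wiggly string with an open exterior. A particle of mass $M\geq0$ has conserved momenta $k_0$, $k_\theta$, $k_z$, and its radial motion obeys
\begin{equation}
(ARZ\,\dot u)^2=k_0^2-W,\qquad W=M^2e^{2a\psi}N^2+k_\theta^2{N^2\over R^2}+k_z^2{N^2\over Z^2}. \tag{23}
\end{equation}
Outside the core the first term of $W$ grows as $e^{2(n+aq)u}$ and the last as $e^{2(n-b)u}$. Both exponents are positive by (9). Hence {\em every massive particle, and every photon with $k_z\neq0$, remains forever within a finite distance of the string.} In particular, the attractive but non-confining vacuum metrics found in [11] cannot be produced by a wiggly string.

By (8), $n-b=4G(\ce-\ct)$ exactly. A photon emitted outside the core at $\rho=\rho_e$, at an angle $\alpha$ with the $z$ direction in the static frame, therefore satisfies
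\begin{equation}
\rho\leq\rho_e\,|\cos\alpha|^{-K/[4G(\ce-\ct)]}. \tag{24}
\end{equation}
The bound is attained if $k_\theta=0$. Between $\rho_e$ and this radius $N/Z$ changes by the factor $1/|\cos\alpha|$, so the linear theory can locate the turning point only for rays almost parallel to the string.

For photons with $k_z=0$ and $k_\theta\neq0$ we have $W\propto e^{-2(c-n)u}$ outside the core. If $c<n$ these photons are confined too, and only purely radial rays escape. If $c>n$, consider a ray whose closest approach $u_*$ lies outside the core. From $|d\theta/du|=NZ\sqrt{W/(k_0^2-W)}$, taking $W/k_0^2$ as integration variable, we find the total angle swept:
\begin{equation}
\Theta={(NZ)(u_*)\over c-n}\;{\sqrt\pi\;\Gamma\big(\frac{1-\beta}{2}\big)\over\Gamma\big(1-\frac\beta2\big)},\qquad \beta={n+b\over c-n}>0. \tag{25}
\end{equation}
This holds for $\beta<1$. For $\beta\geq1$ the integral diverges, and the ray winds infinitely many times as it escapes. The three regimes all occur, since for fixed $Y$ the quantity $(c-n)/q=S-X$ runs from $+\infty$ to $-\infty$ as $X$ increases from $Y$.

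To first order (25) gives $\Theta=\pi+4\pi G\ce$, which corresponds to the $\omega$-independent deficit angle of [4]. The exact angle, however, is proportional to $|k_\theta/k_0|^\beta$, because $|k_\theta/k_0|=(R/N)(u_*)$. By (12),
\begin{equation}
\beta=4G^2\left[(\ce-\ct)^2+{(\ce+\ct)^2\over2\omega+3}\right]+O(G^3). \tag{26}
\end{equation}
Thus the deflection grows without bound with the impact parameter, at a rate which depends on $\omega$.

For a smooth core the confinement also holds beyond geometrical optics. By conformal invariance a test Maxwell field in the Coulomb gauge obeys $\partial_t^2\ca+\Delta_\gamma\ca=0$, where $\Delta_\gamma$ is the Hodge Laplacian of the optical metric
$$\gamma=R^2Z^2du^2+(R/N)^2d\theta^2+\zeta^2dz^2,\qquad \zeta=Z/N.$$
Consider fields proportional to $e^{ik_zz}$ with $k_z\neq0$, and take $z$ modulo $2\pi/|k_z|$. The metric $\gamma$ is complete because $b+c>0$, so $\Delta_\gamma$ is essentially self-adjoint on smooth forms of compact support [21].

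Outside the core $R/N$ and $\zeta$ are powers of the optical distance, measured from a suitable origin. The Ricci tensor of $\gamma$ and the ratio $|\nabla\partial_z|/\zeta$ are therefore bounded. The Lie derivative of $\ca$ along $\partial_z$ is $ik_z\ca$, and writing it with covariant derivatives gives
$$|k_z|\,|\ca|\leq\zeta\,(|\nabla\ca|+c_1|\ca|)$$
for some constant $c_1$. The Weitzenb\"ock identity then yields, with another constant $c_2$,
\begin{equation}
(\ca,\Delta_\gamma\ca)=\int\left[|\nabla\ca|^2+{\rm Ric}(\ca,\bar\ca)\right]\geq\int\left[\tfrac12|\nabla\ca|^2+\Big({k_z^2\over4\zeta^2}-c_2\Big)|\ca|^2\right]. \tag{27}
\end{equation}
Now $\zeta\propto e^{-4G(\ce-\ct)u}$ tends to zero at infinity. A set of fields with bounded norm and bounded $(\ca,\Delta_\gamma\ca)$ thus has uniformly small tails, and it is precompact on bounded regions by Rellich's theorem. So $\Delta_\gamma$ has compact resolvent at fixed $k_z$, and so does its restriction to the invariant subspace of divergence-free fields. Consequently, {\em for every $k_z\neq0$ the electromagnetic spectrum is discrete, and the guided modes form a complete set.}

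\bigskip

\noindent{\bf 5. Discussion}

\medskip

\noindent We have shown that a wiggly string has an exact static averaged field, both in Brans-Dicke theory and in general relativity, without currents or any additional matter. This answers the question left open in [9]: when the strings move in their own field they supply the transverse pressure (12). The possible open exteriors are exactly those given by (10) and (11). All of them confine massive particles and oblique light, whereas the constant deflection of transverse light, and its independence of $\omega$, hold only at first order.

The scope of these results should be kept in mind. The solutions are exact for a continuous ensemble of Nambu-Goto strings interacting only through gravity. For a single string they describe the mean field, in the same sense as the averaged sources of [3,4], and they omit fluctuations and the radiation which slowly damps the wiggles. In the general construction the distribution $f$ is prescribed, and $\ce$ and $\ct$ are determined by the solution. We have not examined stability. Finally, the string has been taken to be infinite and isolated. For a piece of a loop or of a network the metric applies only at distances small compared with its length, and (24) shows which photons turn back within that range.

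\bigskip

\noindent{\bf References}

\medskip

\noindent 1. A. Vilenkin and E. P. S. Shellard, {\it Cosmic Strings and Other Topological Defects}, Cambridge University Press, Cambridge (1994).

\noindent 2. B. Carter, Phys. Rev. {\bf D 41}, 3869 (1990); A. Vilenkin, Phys. Rev. {\bf D 41}, 3038 (1990).

\noindent 3. T. Vachaspati and A. Vilenkin, Phys. Rev. Lett. {\bf 67}, 1057 (1991); T. Vachaspati, Phys. Rev. {\bf D 45}, 3487 (1992).

\noindent 4. A. Arazi and C. Simeone, Mod. Phys. Lett. {\bf A 15}, 1369 (2000), gr-qc/0009075.

\noindent 5. M. H. Se\c{c}uk and \"O. Delice, arXiv:2511.10578.

\noindent 6. F. dos S. Azevedo, F. Moraes, F. Mireles, B. Berche and S. Fumeron, Phys. Rev. {\bf D 96}, 084047 (2017), arXiv:1709.09514.

\noindent 7. J. R. Gott, Astrophys. J. {\bf 288}, 422 (1985); W. A. Hiscock, Phys. Rev. {\bf D 31}, 3288 (1985).

\noindent 8. D. Garfinkle, Phys. Rev. {\bf D 41}, 1112 (1990).

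\noindent 9. A. Arazi and C. Simeone, Gen. Rel. Grav. {\bf 32}, 2259 (2000), gr-qc/0005026.

\noindent 10. N. \"Ozdemir, gr-qc/0010043.

\noindent 11. A. Arazi and C. Simeone, arXiv:1102.3656.

\noindent 12. P. S. Letelier, Phys. Rev. {\bf D 20}, 1294 (1979).

\noindent 13. K. A. Bronnikov, arXiv:1909.09409.

\noindent 14. V. P. Frolov, V. D. Skarzhinsky, A. I. Zelnikov and O. Heinrich, Phys. Lett. {\bf B 224}, 255 (1989); H. Ishihara and H. Kozaki, Phys. Rev. {\bf D 72}, 061701 (2005).

\noindent 15. V. P. Frolov, W. Israel and W. G. Unruh, Phys. Rev. {\bf D 39}, 1084 (1989); J. Colding, N. K. Nielsen and Y. Verbin, Phys. Rev. {\bf D 56}, 3371 (1997).

\noindent 16. J. Bi\v{c}\'ak, T. Ledvinka, B. G. Schmidt and M. \v{Z}ofka, Class. Quantum Grav. {\bf 21}, 1583 (2004); M. Fj\"allborg, Class. Quantum Grav. {\bf 24}, 2253 (2007).

\noindent 17. H. Andr\'easson, Commun. Math. Phys. {\bf 274}, 409 (2007).

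\noindent 18. A. K. Raychaudhuri and M. M. Som, Proc. Camb. Phil. Soc. {\bf 58}, 338 (1962).

\noindent 19. R. H. Dicke, Phys. Rev. {\bf 125}, 2163 (1962).

\noindent 20. K. A. Bronnikov, N. O. Santos and A. Wang, Class. Quantum Grav. {\bf 37}, 113002 (2020), arXiv:1901.06561.

\noindent 21. P. R. Chernoff, J. Funct. Anal. {\bf 12}, 401 (1973).

\end{document}
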